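\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\halmos}{\rule{1ex}{1.4ex}}
\newcommand{\pf}{{\it Proof.}\hspace{2ex}}
\newcommand{\epfv}{\hspace*{\fill}\mbox{$\halmos$}\vspace{1em}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dist}{\operatorname{dist}}

\title{{\bf Rationality of central charges and $R$-charges in
compact unitary $N=2$ superconformal field theories}}
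\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every compact, unitary, modular invariant two-dimensional
conformal field theory with $N=2$ superconformal symmetry has rational
central charge, and that its $R$-charges are rational with a common
denominator. The theory itself is not assumed to be rational.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

The $N=2$ Neveu-Schwarz algebra has a unitary vacuum representation for
every real central charge $c\ge 3$ \cite{BFK}. Yet in the familiar unitary
$N=2$ theories that are compact, meaning that they have a discrete
spectrum and a unique vacuum, $c$ is rational, and so are the eigenvalues
of $J(0)$, the $R$-charges. For rational conformal field theories, the
rationality of $c$ is a theorem of Anderson and Moore \cite{AM} and Vafa
\cite{V}. But many $N=2$ theories, generic Calabi-Yau models for instance,
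are not expected to be rational. Physical arguments give rational charges
for the Ramond ground states of theories with a massive deformation
\cite{CV}, and rational central charges for infrared fixed points without
accidental symmetries \cite{BB}. Benjamin, Ooguri, Shao and Wang
\cite[Section 3.3]{BOSW} observed that $c$ is rational whenever the
holomorphic $R$-current generates a circle group. They left open the other
possibility, that it generates a copy of $\R$ and that $c$ may be
irrational. For a general current this alternative does occur, as the free
boson at a generic radius shows. Bootstrap studies such as \cite{LSWY} and
\cite{BLS} do not assume any symmetry under spectral flow.

We show here that the second possibility never occurs for the $R$-current.
In a compact unitary modular invariant theory with holomorphic $N=2$
symmetry, there is a positive integer $n$ such that $nc/3$ is an integer,
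all $R$-charges lie in $\frac{1}{n}\Z$, and the chiral algebra contains the
field of charge $nc/3$ and weight $n^{2}c/6$ which implements $n$ units of
spectral flow. No supersymmetry is needed on the antiholomorphic side.
Unlike the discussion of compactness of symmetry groups in
\cite[Section 3.1]{BOSW}, the proof assumes neither a Noether theorem nor
finite generation.

The method is to subtract from the energy the contribution of a Heisenberg
algebra and to study the spectral flow \cite{SS} of the whole spectrum.
Modular invariance makes the flowed spectrum an almost periodic function of
the flow parameter, so the vacuum returns approximately. Once free
multiplets have been removed, in the manner of Goddard and Schwimmer
\cite{GS}, the superpartners of an approximate vacuum have no place in the
spectrum and must vanish. The $N=2$ relations then fix its charge exactly.

Section 1 contains the definitions, including the precise form of modular
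invariance that we use. Free multiplets are split off in Section 2. The
recurrence property of spectral flow, which is the heart of the paper, is
proved in Section 3. In Section 4 we deduce the main theorems.

\section{$N=2$ structures and modular state spaces}

This section fixes the setting. Our vertex operator superalgebras have the
form $V=\bigoplus_{n\in\frac12\N}V_{(n)}$ with $\dim V_{(n)}<\infty$ and
$V_{(0)}=\C\one$, and the parity of $V_{(n)}$ is that of $2n$. The Virasoro
element is $\omega$ and its modes are $L(n)$. Modules are direct sums of
finite-dimensional eigenspaces of $L(0)$, with real weights bounded below.
For homogeneous $v\in V$ we write
$$Y(v,x)=\sum_{n}v(n)x^{-n-\wt v},$$
so that $v(n)$ lowers weights by $n$. All brackets are supercommutators.

\begin{defn}
{\rm The algebra $V$ is {\it unitary} if it has a positive definite
Hermitian form $(\cdot,\cdot)$ with $\|\one\|=1$ such that for every
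quasi-primary $v$ there is a quasi-primary $v^{*}$ of the same weight with
\begin{equation}\label{adj}
v(n)^{*}=v^{*}(-n)\quad\mbox{for all } n,
\end{equation}
and $\omega^{*}=\omega$. A $V$-module is {\it unitary} if it has a positive
definite Hermitian form for which (\ref{adj}) holds.}
\end{defn}

These properties follow from the usual definition of unitarity (see
\cite{AL} and \cite{CGH}). Every vector of weight at most $1$ is
quasi-primary, because $L(1)V_{(1)}$ is orthogonal to $\one$. Also, $V$ is
simple: a nonzero vector $v$ of least weight in an ideal is quasi-primary,
and $v^{*}(\wt v)v=\|v\|^{2}\one$. From now on $V$ is unitary.

A {\it Heisenberg space} is a real subspace $\h\subset V_{(1)}$ such that
$b^{*}=b$ and $b(0)b'=0$ for $b,b'\in\h$. The Hermitian form restricts to a
Euclidean inner product $b\cdot b'$ on $\h$, which we extend bilinearly to
$\h_{\C}$, and
$$[b(m),b'(n)]=m\,(b\cdot b')\,\delta_{m+n,0}.$$
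A vector $w$ in a module has {\it charge} $p\in\h$ if
$b(0)w=(b\cdot p)w$ for all $b\in\h$. We recall two standard
inequalities.

\begin{lemma}\label{pos}
Let $W$ be a unitary $V$-module.
\begin{enumerate}
\item Let $\nu=\nu^{*}$ be a quasi-primary vector of weight $2$ whose modes
$T(n)$ satisfy the Virasoro relations. Then $0\le T(0)\le L(0)$ on $W$, and
$T(0)w=L(0)w$ implies $T(-1)w=L(-1)w$.

\item If a nonzero vector of $W$ has weight $h$ and charge $p\in\h$, then
$h\ge|p|^{2}/2$.
\end{enumerate}
\end{lemma}
\pf
By \cite[Theorem 5.1]{FZ}, the operators $L(n)-T(n)$ also satisfy the
Virasoro relations. Let $S(n)$ stand for either $T(n)$ or $L(n)-T(n)$. Then
$S(0)$ is diagonalizable, $S(1)$ is locally nilpotent, and
$$\|S(-1)w\|^{2}=\|S(1)w\|^{2}+2(w,S(0)w).$$
If $S(0)$ had a negative eigenvalue, it would have one on the kernel of
$S(1)$, contradicting this identity. So $S(0)\ge0$. If $S(0)w=0$, it
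follows that $S(1)w=0$, and then $S(-1)w=0$. This proves the first
assertion.

For the second, take $\nu=\frac12\sum_{i}b_{i}(-1)b_{i}$, where $\{b_{i}\}$
is an orthonormal basis of $\h$. Then
$T(0)\ge\frac12\sum_{i}b_{i}(0)^{2}$.
\epfv

\begin{defn}
{\rm An {\it $N=2$ structure} of central charge $c$ in $V$ consists of
quasi-primary vectors $\tau^{\pm}$, $\mu$ and $\nu$ of weights $\frac32$,
$1$ and $2$, with $(\tau^{+})^{*}=\tau^{-}$, $\mu^{*}=\mu$ and
$\nu^{*}=\nu$, whose modes $G^{\pm}(r)$, $J(n)$ and $T(n)$ satisfy
\begin{align*}
[T(m),T(n)]&=(m-n)T(m+n)+\tfrac{c}{12}(m^{3}-m)\delta_{m+n,0},\\
[T(m),J(n)]&=-nJ(m+n),\\
[T(m),G^{\pm}(r)]&=(\tfrac{m}{2}-r)G^{\pm}(m+r),\\
[J(m),J(n)]&=\tfrac{c}{3}m\delta_{m+n,0},\\
[J(m),G^{\pm}(r)]&=\pm G^{\pm}(m+r),\\
[G^{\pm}(r),G^{\pm}(s)]&=0
\end{align*}
and
\begin{equation}\label{GG}
[G^{+}(r),G^{-}(s)]=2T(r+s)+(r-s)J(r+s)
+\tfrac{c}{3}(r^{2}-\tfrac14)\delta_{r+s,0}
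\end{equation}
for $m,n\in\Z$ and $r,s\in\Z+\frac12$. The structure is {\it conformal} if
$\nu=\omega$.}
\end{defn}

No integrality condition is imposed on $J(0)$. Note that
$c=3\|\mu\|^{2}\ge0$. Taking $r=-s=\pm\frac12$ in (\ref{GG}) gives the
familiar inequality \cite{LVW}
\begin{equation}\label{bps}
2T(0)\pm J(0)\ge0
\end{equation}
on every unitary module.

The next definition records what we need to know about the Neveu-Schwarz
sector of a compact unitary conformal field theory with chiral algebra $V$.

\begin{defn}
{\rm A {\it state space} for $V$ is an orthogonal direct sum
$H=\bigoplus_{\bar h\ge0}H^{\bar h}$ of unitary $V$-modules, indexed by real
numbers, with the following properties. Let $\bar L$ act on $H^{\bar h}$ as
$\bar h$, and put $D=L(0)+\bar L$.
\begin{enumerate}
\item $H^{0}=V$.
\item $\tr_{H}e^{-tD}<\infty$ for all $t>0$.
\item The eigenvalues of $L(0)-\bar L$ lie in $\frac12\Z$.
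\end{enumerate}}
\end{defn}

In particular $D\ge0$, and the kernel of $D$ is $\C\one$. Fix a real number
$e_{0}$. In a conformal field theory, $24e_{0}$ is the sum of the
holomorphic and antiholomorphic central charges. For a Heisenberg space
$\h$, $t>0$ and $\zeta\in\h_{\C}$, put
$$Z_{\h}(t,\zeta)=\tr_{H}\,e^{-2\pi t(D-e_{0})}e^{2\pi i\zeta(0)}.$$
This converges absolutely by Lemma \ref{pos}. Invariance of the theory
under $\tau\mapsto-1/\tau$, at $\tau=it$, is expressed by
\begin{equation}\label{S}
Z_{\h}\Bigl(\frac1t,\frac{\zeta}{it}\Bigr)
=e^{\pi\zeta\cdot\zeta/t}Z_{\h}(t,\zeta)
\end{equation}
(see \cite{BDFK} and \cite[(2.5)]{BOSW}). We shall need less than this.

\begin{defn}
{\rm The function $Z_{\h}$ has a {\it discrete $S$-transform} if there are
countably many $M_{j}>0$, $E_{j}\in\R$ and $y_{j}\in\h$ such that
\begin{equation}\label{dS}
Z_{\h}\Bigl(\frac1t,\frac{\zeta}{it}\Bigr)
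=e^{\pi\zeta\cdot\zeta/t}\sum_{j\ge1}M_{j}
e^{-2\pi tE_{j}}e^{2\pi i\zeta\cdot y_{j}},
\end{equation}
with absolute convergence, for all $t>0$ and $\zeta\in\h_{\C}$. The state
space $H$ is {\it modular} if, for some $e_{0}$, this holds for every
Heisenberg space $\h$.}
\end{defn}

Clearly (\ref{S}) implies (\ref{dS}). Condition (\ref{dS}) also covers
theories whose $S$-transform is a positive linear combination of the traces
over several sectors.

\begin{rema}
{\rm Modular invariance is often formulated for the torus one-point
functions $F(v,t)=\tr_{H}v(0)e^{-2\pi t(D-e_{0})}$: one requires
$F(v,1/t)=(it)^{j}F(v,t)$ when $v$ has weight $j\in\N$ in Zhu's square
bracket grading. It is well known that this implies (\ref{S}) (compare
\cite{Mi}). Indeed, for $b\in\h_{\C}$, Zhu's recursion formula \cite{Z},
applied to the subspaces of fixed charge in each $H^{\bar h}$, gives
$$\sum_{j\ge0}\frac{1}{j!}F(b[-1]^{j}\one,t)
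=e^{(b\cdot b)\mathcal{E}(it)/2}\,Z_{\h}\Bigl(t,\frac{b}{2\pi i}\Bigr),$$
where
$\mathcal{E}(\tau)=-\frac1{12}+2\sum_{n\ge1}\sigma_{1}(n)e^{2\pi in\tau}$.
The left-hand side is invariant under $(t,b)\mapsto(1/t,b/it)$. Now
(\ref{S}) follows from
$\mathcal{E}(-1/\tau)=\tau^{2}\mathcal{E}(\tau)-\tau/2\pi i$.}
\end{rema}

\section{Free $N=2$ multiplets}

The argument of Section 3 requires the absence of vectors with $D=\frac12$
and $J(0)=\pm1$. Such vectors exist in toroidal models. We show in this
section that they always generate free fields and can be split off. This is
a version of the decoupling of free fermions in \cite{GS}, and we include
the proof in order to have the exact statement.

Let $(\tau^{\pm},\mu,\nu)$ be an $N=2$ structure of central charge $c$. Let
$\psi_{1},\dots,\psi_{m}$ be an orthonormal basis of
$$U=\{\psi\in V_{(1/2)}\mid J(0)\psi=\psi\},$$
and put $a_{i}=\frac{1}{\sqrt2}G^{-}(-\frac12)\psi_{i}$. The vectors
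$\psi_{i}^{*}$ form a basis of the eigenspace $U^{*}$ of $J(0)$ in
$V_{(1/2)}$ with eigenvalue $-1$.

\begin{lemma}\label{free}
We have
\begin{equation}\label{act}
\begin{aligned}
{[G^{+}(r),\psi_{i}(s)]}&=0,&
[G^{-}(r),\psi_{i}(s)]&=\sqrt2\,a_{i}(r+s),\\
{[G^{+}(r),a_{i}(n)]}&=-\sqrt2\,n\,\psi_{i}(r+n),\quad&
[G^{-}(r),a_{i}(n)]&=0.
\end{aligned}
\end{equation}
The only nonzero brackets among the modes of the vectors $\psi_{i}$,
$\psi_{i}^{*}$, $a_{i}$ and $a_{i}^{*}$ are
\begin{equation}\label{ccr}
[\psi_{i}(r),\psi_{j}^{*}(s)]=\delta_{ij}\delta_{r+s,0},\qquad
[a_{i}(n),a_{j}^{*}(n')]=n\delta_{ij}\delta_{n+n',0}.
\end{equation}
\end{lemma}
\pf
Let $\psi\in U$. The vectors $G^{\pm}(\frac12)\psi$ lie in $\C\one$ and are
orthogonal to $\one$, so they vanish. The other positive modes of the $N=2$
structure kill $\psi$ for reasons of weight. By (\ref{GG}) and Lemma
\ref{pos},
$$\|G^{+}(-\tfrac12)\psi\|^{2}=(\psi,(2T(0)-J(0))\psi)
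=-2(\psi,(L(0)-T(0))\psi)\le0.$$
Hence $G^{+}(-\frac12)\psi=0$, $T(0)\psi=\frac12\psi$ and
$T(-1)\psi=L(-1)\psi$. The commutator formula now gives the first line of
(\ref{act}), and also
$$[J(n),\psi(s)]=\psi(n+s),\qquad
[T(n),\psi(s)]=(-\tfrac n2-s)\psi(n+s).$$
Write $\sqrt2\,a_{i}(n)=[G^{-}(s),\psi_{i}(n-s)]$, where $s$ is arbitrary.
Taking $s=r$ and using $G^{-}(r)^{2}=0$, we get $[G^{-}(r),a_{i}(n)]=0$.
The Jacobi identity and (\ref{GG}) give
$$\sqrt2\,[G^{+}(r),a_{i}(n)]=[[G^{+}(r),G^{-}(s)],\psi_{i}(n-s)]
=-2n\,\psi_{i}(r+n).$$
This proves (\ref{act}). Taking adjoints gives the corresponding formulas
for $\psi_{i}^{*}$ and $a_{i}^{*}$. In particular,
$[G^{-}(r),\psi_{j}^{*}(s)]=0$ and
$[G^{+}(r),\psi_{j}^{*}(s)]=\sqrt2\,a_{j}^{*}(r+s)$.

The brackets among the fermions follow from
$\psi_{j}^{*}(\frac12)\psi_{i}=\delta_{ij}\one$ and
$\psi_{j}(\frac12)\psi_{i}=0$. Bracketing $G^{-}(r)$ with the scalar
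$[\psi_{i}(n-r),\psi_{j}^{*}(s)]$, we find
$[a_{i}(n),\psi_{j}^{*}(s)]=0$. Since $J(0)a_{i}=0$, the vector
$a_{i}(0)\psi_{j}$ lies in $U$. By the Jacobi identity its modes
$[a_{i}(0),\psi_{j}(r)]$ anticommute with all $\psi_{l}^{*}(s)$, so it is
zero. Thus $[a_{i}(n),\psi_{j}(s)]=0$.

Finally, bracket the last relation with $G^{-}(r)$, and bracket
$[a_{i}(n),\psi_{j}^{*}(s)]=0$ with $G^{+}(r)$. This gives
$[a_{i}(n),a_{j}(n')]=0$ and the second formula in (\ref{ccr}). The
remaining relations are adjoints of those already proved.
\epfv

Let $F$ be the vertex subalgebra generated by the vectors $\psi_{i}$,
$\psi_{i}^{*}$, $a_{i}$ and $a_{i}^{*}$. It is a free field algebra, and it
carries the standard $N=2$ structure of central charge $3m$
\cite[Section 5.9]{K}:
$$\tau_{F}^{+}=\sqrt2\sum_{i}\psi_{i}(-\tfrac12)a_{i}^{*},\qquad
\tau_{F}^{-}=\sqrt2\sum_{i}\psi_{i}^{*}(-\tfrac12)a_{i},\qquad
\mu_{F}=\sum_{i}\psi_{i}(-\tfrac12)\psi_{i}^{*},$$
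with $\nu_{F}$ the free field Virasoro element. We mark its modes with the
subscript $F$. Let $\af\subset F$ be the Heisenberg space spanned over $\R$
by the vectors $a_{j}+a_{j}^{*}$ and $i(a_{j}-a_{j}^{*})$.

\begin{prop}\label{split}
The vectors $\tau'^{\pm}=\tau^{\pm}-\tau_{F}^{\pm}$, $\mu'=\mu-\mu_{F}$ and
$\nu'=\nu-\nu_{F}$ form an $N=2$ structure of central charge $c-3m$. Its
modes $G'^{\pm}(r)$, $J'(n)$ and $T'(n)$ supercommute with the modes of
$F$. No state space for $V$ contains a nonzero vector $w$ with
$Dw=\frac12w$ and $J'(0)w=\pm w$.
\end{prop}
\pf
By (\ref{ccr}), the operators $G_{F}^{\pm}(r)$ also satisfy (\ref{act}) and
the adjoint formulas. So the span of the modes of the generators of $F$ is
stable under brackets with $G^{\pm}(r)$ and with $G_{F}^{\pm}(r)$, and the
two actions coincide. By (\ref{GG}), the same is true for $J(n)$ and
$J_{F}(n)$, and for $T(n)$ and $T_{F}(n)$. Thus the primed modes
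supercommute with $F$. For any two modes $X$ and $Y$ of the given structure
we then have $[X',Y']=[X,Y]-[X_{F},Y_{F}]$. These are the $N=2$ relations
with central charge $c-3m$.

Suppose that $Dw=\frac12w$ and $J'(0)w=\pm w$. By (\ref{bps}),
$(w,T'(0)w)\ge\frac12\|w\|^{2}$. All four summands of
$$D=T'(0)+T_{F}(0)+(L(0)-T(0))+\bar L$$
are nonnegative operators, so $T_{F}(0)w=\bar Lw=0$. Hence
$w\in V_{(1/2)}$, and $J_{F}(0)w=0$ by (\ref{bps}). It follows that
$J(0)w=\pm w$, that is, $w$ lies in $U$ or $U^{*}$. But $T_{F}(0)$ acts as
$\frac12$ on these spaces, so $w=0$.
\epfv

\section{The recurrence property of spectral flow}

Throughout this section, $H$ is a state space for $V$ and
$(\tau^{\pm},\mu,\nu)$ is an $N=2$ structure of central charge $3k>0$. We
let $\af$ be a Heisenberg space, possibly zero, whose modes commute with
those of this structure, and we put $\h=\R\mu\oplus\af$. Our aim is the
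following result.

\begin{thm}\label{rec}
Assume that $Z_{\h}$ has a discrete $S$-transform, and that $H$ contains no
nonzero vector with $D=\frac12$ and $J(0)=\pm1$. Then for every $\alpha>0$
there are a positive integer $n$ and a joint eigenvector $v\in H$ of $L(0)$
and $\bar L$ such that $kn\in\Z$,
$$J(0)v=kn\,v,\qquad T(0)v=\tfrac12kn^{2}v,\qquad
b(0)v=0\quad(b\in\af),$$
and the eigenvalue of $D$ on $v$ is less than $\frac12kn^{2}+\alpha$. In
particular, $k$ is rational.
\end{thm}

We begin with some notation and two lemmas in which supersymmetry plays no
part.

Choose an orthonormal basis $\mathcal{B}$ of $H$ consisting of joint
eigenvectors of $L(0)$, $\bar L$ and the operators $b(0)$, $b\in\h$. For any
such joint eigenvector $v$, let $\Delta(v)$ be the eigenvalue of $D$ and
$p(v)\in\h$ the charge. For $z\in\h$, put
$$\eps(v)=\Delta(v)-\tfrac12|p(v)|^{2},$$
\begin{equation}\label{flow}
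\Delta_{z}(v)=\Delta(v)-z\cdot p(v)+\tfrac12|z|^{2}
=\eps(v)+\tfrac12|p(v)-z|^{2}.
\end{equation}
Let $h$ and $\bar h$ be the eigenvalues of $L(0)$ and $\bar L$ on $v$. By
Lemma \ref{pos}, $\eps(v)$ is the sum of the nonnegative numbers
$h-\frac12|p(v)|^{2}$ and $\bar h$. Since $2(h-\bar h)\in\Z$, we obtain
\begin{equation}\label{spin}
\dist(|p(v)|^{2},\Z)\le2\eps(v).
\end{equation}
The {\it spectrum flowed by $z$} is the set
$$\Sigma_{z}=\{(\Delta_{z}(v),\,p(v)-z)\mid v\in\mathcal{B}\}
\subset[0,\infty)\times\h.$$

For $\operatorname{Re}t>0$ and $z,b\in\h$, let
\begin{equation}\label{A1}
A_{t}(z,b)=\sum_{v\in\mathcal{B}}
e^{-2\pi t\Delta_{z}(v)}e^{2\pi ib\cdot(p(v)-z)}.
\end{equation}
The series converges absolutely, because
$\Delta_{z}(v)\ge\frac12\Delta(v)-\frac12|z|^{2}$. For real $t$ we have
$$A_{t}(z,b)=e^{-2\pi te_{0}-\pi t|z|^{2}-2\pi ib\cdot z}\,
Z_{\h}(t,b-itz).$$
Apply (\ref{dS}) with $1/t$ in place of $t$ and with $\zeta=z+ib/t$. The
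result is
\begin{equation}\label{A2}
A_{t}(z,b)=e^{-2\pi te_{0}-\pi|b|^{2}/t}\sum_{j\ge1}
M_{j}e^{-2\pi(E_{j}+b\cdot y_{j})/t}\,e^{2\pi iz\cdot y_{j}}.
\end{equation}
Both series converge absolutely and locally uniformly in
$\operatorname{Re}t>0$, so (\ref{A2}) holds in that half-plane. The point
of this formula is that $z$ enters only through the phases
$e^{2\pi iz\cdot y_{j}}$.

Put $y_{0}=\xi=\mu/k$. For $l\ge1$, consider the Bohr set
$$B_{l}=\{z\in\h\mid\dist(z\cdot y_{j},\Z)<1/l
\mbox{ for all } j\le l\}.$$
These sets decrease with $l$. Each of them is {\it relatively dense}: it
meets every ball in $\h$ of some fixed radius. Indeed, the image of $\h$ in
a torus under $z\mapsto(z\cdot y_{j}+\Z)_{j\le l}$ is totally bounded, so
finitely many translates of $B_{l}$ cover $\h$. By Dirichlet's
approximation theorem, $B_{l}$ also contains a positive integer multiple of
any given vector of $\h$.

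\begin{lemma}\label{stab}
Let $\delta>0$, and let $K\subset\R\times\h$ be a compact set disjoint from
$\Sigma_{0}$. If $l$ is large enough, then for every $z\in B_{l}$ the set
$\Sigma_{z}$ is disjoint from $K$, and $\Delta_{z}(v)<\delta$ for some
$v\in\mathcal{B}$.
\end{lemma}
\pf
It suffices to show that, for an arbitrary sequence $z_{l}\in B_{l}$, both
conclusions hold at $z_{l}$ for all large $l$. Let $\rho_{z}$ be the finite
measure on $\R\times\h$ to which each $v\in\mathcal{B}$ contributes the
mass $e^{-2\pi\Delta_{z}(v)}$ at the point $(\Delta_{z}(v),p(v)-z)$. By
(\ref{A1}), its Fourier transform is
$(\theta,b)\mapsto A_{1-i\theta}(z,b)$.

For each $j$ we have $e^{2\pi iz_{l}\cdot y_{j}}\to1$. By (\ref{A2}) and
dominated convergence, the Fourier transforms of the $\rho_{z_{l}}$
converge pointwise to that of $\rho_{0}$. By L\'evy's continuity theorem,
$\rho_{z_{l}}\to\rho_{0}$ weakly. The open set
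$O=(-\infty,\delta)\times\h$ contains the point contributed to $\rho_{0}$
by the vacuum. Hence
$$\liminf_{l}\rho_{z_{l}}(O)\ge\rho_{0}(O)\ge1,\qquad
\limsup_{l}\rho_{z_{l}}(K)\le\rho_{0}(K)=0.$$
The first inequality provides the vector $v$. A point of
$\Sigma_{z_{l}}\cap K$ would have mass at least $e^{-2\pi s_{0}}$, where
$s_{0}$ is an upper bound for the first coordinate on $K$. So the second
inequality shows that there is no such point for large $l$.
\epfv

The last step uses the fact that multiplicities are integers. Next we show
that charges of vectors with small $\eps$ can be added exactly.

\begin{lemma}\label{add}
For every $\beta>0$ there is a $\delta>0$ with the following property. If
$v,v'\in\mathcal{B}$ satisfy $\eps(v),\eps(v')<\delta$, then some
$v''\in\mathcal{B}$ has $p(v'')=p(v)+p(v')$ and $\eps(v'')<\beta$.
\end{lemma}
\pf
For $t>0$ and $z\in\h$, let
$$f_{t}(z)=\sum_{v\in\mathcal{B},\;p(v)=z}e^{-2\pi t\eps(v)}.$$
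By (\ref{A1}), $f_{t}(z)$ is the limit of the averages of $A_{t}(z,b)$ over
$b$ in cubes of increasing size. By (\ref{A2}), each function
$z\mapsto A_{t}(z,b)$ is a positive linear combination of characters.
Therefore $f_{t}$ is a real positive definite function on $\h$, regarded as
a discrete group. So there are vectors $u_{z}$ in a Hilbert space with
$$\|u_{z}-u_{z'}\|^{2}=2(f_{t}(0)-f_{t}(z-z')).$$
It follows that $f_{t}(z)\le f_{t}(0)$ and, by the triangle inequality,
that
\begin{equation}\label{krein}
f_{t}(z+z')\ge2f_{t}(z)+2f_{t}(z')-3f_{t}(0).
\end{equation}

Since the kernel of $D$ is one-dimensional, $f_{t}(0)\to1$ as $t\to\infty$.
Choose first $t>1$ and then $\delta>0$ such that
$$3f_{t}(0)+e^{-2\pi(t-1)\beta}f_{1}(0)<\tfrac72<4e^{-2\pi t\delta}.$$
Let $v$ and $v'$ be as in the statement, and put $p=p(v)+p(v')$. By
(\ref{krein}),
$$f_{t}(p)\ge4e^{-2\pi t\delta}-3f_{t}(0)>e^{-2\pi(t-1)\beta}f_{1}(0).$$
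If every basis vector of charge $p$ had $\eps\ge\beta$, we would have
instead
$f_{t}(p)\le e^{-2\pi(t-1)\beta}f_{1}(p)\le e^{-2\pi(t-1)\beta}f_{1}(0)$.
\epfv

\begin{rema}
{\rm Lemma \ref{stab} holds for any nonzero Heisenberg space satisfying
(\ref{dS}). As $B_{l}$ is unbounded, it gives vectors of arbitrarily large
charge with arbitrarily small $\eps$, hence with arbitrarily small
$\bar h$. When $\eps<1$ they are primary for the Heisenberg and Virasoro
algebras, since positive modes lower $\eps$ by at least $1$. This is the
vanishing of the twist gap obtained in \cite{BOSW}, now without the
assumptions of a Noether theorem and of finite generation made there.}
\end{rema}

We now use the supercurrents. We have $|\mu|^{2}=k$, and $\mu$ is
orthogonal to $\af$. Thus $G^{\pm}(r)$ changes charges by $\pm\xi$, and
$J(0)$ acts on a vector of charge $p$ as $k\,\xi\cdot p$.

\begin{lemma}\label{exact}
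Under the assumptions of Theorem \ref{rec}, there are $\delta_{0}>0$ and
$l_{0}$ with the following property. If $z\in B_{l_{0}}$,
$v\in\mathcal{B}$ and $\Delta_{z}(v)<\delta_{0}$, then $n=\xi\cdot p(v)$ is
an integer and $T(0)v=\frac12kn^{2}v$.
\end{lemma}
\pf
The set $\Sigma_{0}$ has finitely many points with first coordinate at most
$1$, and by assumption it contains neither of the points
$(\frac12,\pm\xi)$. So for some $\delta_{0}\in(0,\frac14)$ it is disjoint
from
$$K=\bigcup_{\pm}\bigl\{(s,y)\;\big|\;|s-\tfrac12|\le2\delta_{0},\
|y\mp\xi|\le\sqrt{2\delta_{0}}\bigr\}.$$
By Lemma \ref{stab}, we can choose $l_{0}>1/\delta_{0}$ such that
$\Sigma_{z}\cap K=\emptyset$ for all $z\in B_{l_{0}}$.

Let $z$ and $v$ be as in the statement. By (\ref{flow}),
$|p(v)-z|<\sqrt{2\delta_{0}}$. Since $y_{0}=\xi$, there is an integer $n$
such that $\theta=n-\xi\cdot z$ satisfies $|\theta|<\delta_{0}$. The
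operator $G^{\pm}(r)$ changes $\Delta_{z}$ by $-r\mp\xi\cdot z$.

If $G^{\pm}(\mp n+\frac12)v$ were nonzero, it would be a joint eigenvector
with $\Delta_{z}$ equal to $\Delta_{z}(v)-\frac12\pm\theta<0$, which is
impossible. If $G^{\pm}(\mp n-\frac12)v$ were nonzero, it would give the
point
$$(\Delta_{z}(v)+\tfrac12\pm\theta,\;p(v)-z\pm\xi)$$
of $\Sigma_{z}\cap K$, which is also impossible. So $v$ is killed by
$G^{+}(r)$ and $G^{-}(-r)$ both for $r=-n+\frac12$ and for $r=-n-\frac12$.
By (\ref{GG}),
\begin{align*}
\bigl(2T(0)-(2n-1)J(0)+k(n^{2}-n)\bigr)v&=0,\\
\bigl(2T(0)-(2n+1)J(0)+k(n^{2}+n)\bigr)v&=0.
\end{align*}
Subtracting, we get $J(0)v=kn\,v$, that is, $\xi\cdot p(v)=n$. Either
equation then gives $T(0)v=\frac12kn^{2}v$.
\epfv

{\it Proof of Theorem \ref{rec}.}\hspace{2ex}
Choose $\delta\le\min(\delta_{0},\frac1{24})$ for which Lemma \ref{add}
holds with $\beta=\frac1{24}$. By Lemma \ref{stab}, there is an
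$l\ge l_{0}$ such that for each $z\in B_{l}$ some $v\in\mathcal{B}$ has
$\Delta_{z}(v)<\delta$. Let
$$P=\{p(v)\mid v\in\mathcal{B},\ \Delta_{z}(v)<\delta
\mbox{ for some }z\in B_{l}\}.$$
This set has three properties.

First, every point of $B_{l}$ is within $\sqrt{2\delta}$ of $P$. Hence
there is an $R>0$ such that $P$ meets every ball of radius $R$ in $\h$.

Second, Lemma \ref{exact} gives
\begin{equation}\label{P2}
\xi\cdot p\in\Z\qquad(p\in P).
\end{equation}

Third, let $p,p'\in P$. Since $\eps\le\Delta_{z}$, Lemma \ref{add} shows
that each of $p$, $p'$ and $p+p'$ is the charge of a basis vector with
$\eps<\frac1{24}$. Applying (\ref{spin}) to the three terms of
$2p\cdot p'=|p+p'|^{2}-|p|^{2}-|p'|^{2}$, we obtain
\begin{equation}\label{P3}
\dist(2p\cdot p',\Z)<\tfrac14\qquad(p,p'\in P).
\end{equation}

Now choose $0<\gamma\le\min(\delta,\alpha)$ with
$2R\sqrt{2\gamma}<\frac14$. By Lemma \ref{stab}, there is an $l'\ge l$ such
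that for each $z\in B_{l'}$ some basis vector has $\Delta_{z}<\gamma$.
Choose a positive integer $N$ with $N\xi\in B_{l'}$, and then
$v\in\mathcal{B}$ with $\Delta_{N\xi}(v)<\gamma$. We have $p(v)\in P$, and
the vector $d=p(v)-N\xi$ satisfies $|d|<\sqrt{2\gamma}$. By (\ref{P2}) and
(\ref{P3}),
\begin{equation}\label{drift}
\dist(2d\cdot p',\Z)<\tfrac14\qquad\mbox{for all }p'\in P.
\end{equation}
Suppose that $d\ne0$. Take $p'\in P$ within distance $R$ of
$d/(4|d|^{2})$. Then
$$|2d\cdot p'-\tfrac12|\le2R|d|<\tfrac14,$$
which contradicts (\ref{drift}). So $p(v)=N\xi$.

By (\ref{P2}), $n=\xi\cdot p(v)=N/k$ is a positive integer. Thus
$kn=N\in\Z$ and $p(v)=n\mu$, so that $J(0)v=kn\,v$ and $b(0)v=0$ for
$b\in\af$. Lemma \ref{exact} gives $T(0)v=\frac12kn^{2}v$. Finally,
$\Delta(v)=\frac12kn^{2}+\eps(v)$ and $\eps(v)<\gamma\le\alpha$.
\epfv

\begin{rema}
{\rm Operator products of the states of $H$ were not used in this section.
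With $\af=0$ and $L(0)=T(0)$, the proof applies to any unitary
positive-energy representation of the $N=2$ Neveu-Schwarz algebra with a
commuting diagonalizable operator $\bar L\ge0$, provided that $D$ has a
one-dimensional kernel, $e^{-tD}$ is of trace class and the spins lie in
$\frac12\Z$. Thus, if there are no states with $D=\frac12$ and $R$-charge
$\pm1$, the modular bootstrap equation (\ref{S}) for the $R$-current alone
has no solution of this kind with irrational central charge.}
\end{rema}

\section{Central charges and $R$-charges of modular theories}

Let $V$ be a unitary vertex operator superalgebra with a modular state
space $H$. Proposition \ref{split} and Theorem \ref{rec} now give our main
results.

\begin{thm}\label{main1}
Every $N=2$ structure in $V$, conformal or not, has rational central
charge.
\end{thm}
\pf
In the notation of Section 2, put $k=c/3-m=\|\mu'\|^{2}$. If $k=0$, then
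$c=3m$. If $k>0$, Proposition \ref{split} shows that Theorem \ref{rec}
applies to the structure $(\tau'^{\pm},\mu',\nu')$ and the Heisenberg space
$\af\subset F$. So $k$ is rational.
\epfv

\begin{thm}\label{main2}
Suppose that $V$ has a conformal $N=2$ structure of central charge $c>0$.
Then there is a positive integer $n$ with the following properties:
\begin{enumerate}
\item\label{m1} The number $nc/3$ is an integer.

\item\label{m2} There is a nonzero $u\in V$ with $J(0)u=\frac{nc}{3}u$ and
$L(0)u=\frac{n^{2}c}{6}u$.

\item\label{m3} The eigenvalues of $J(0)$ on any $V$-module, and in
particular on $H$, lie in $\frac1n\Z$. On any module twisted by the parity
automorphism (a Ramond sector), they lie in $\frac1{2n}\Z$.
\end{enumerate}
\end{thm}
\pf
Keep the notation of the preceding proof. We first find $n\ge1$ and a
nonzero $v\in V$ with
\begin{equation}\label{v}
kn\in\Z,\quad J'(0)v=kn\,v,\quad T'(0)v=\tfrac12kn^{2}v,\quad
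T_{F}(0)v=0.
\end{equation}
If $k=0$, take $n=1$ and $v=\one$. If $k>0$, take $n$ and $v$ from Theorem
\ref{rec}, applied to the primed structure with $\alpha=\frac12$. Say
$v\in H^{\bar h}$. Since $L(0)=T'(0)+T_{F}(0)$, the vector $v$ is an
eigenvector of $T_{F}(0)$, with an eigenvalue $\lambda$ such that
$\lambda+\bar h<\frac12$. On the subspace killed by the zero modes of
$\af$, the operator $T_{F}(0)$ is a sum of boson and fermion number
operators with coefficients in $\frac12\N$. Hence $\lambda\in\frac12\N$,
and so $\lambda=0$. The spin $\frac12kn^{2}-\bar h$ of $v$ lies in
$\frac12\Z$, and $kn^{2}$ is an integer. Since $0\le\bar h<\frac12$, we get
$\bar h=0$. Thus $v\in V$, and (\ref{v}) holds.

Because $T_{F}(0)v=0$, the vector $v$ is killed by $J_{F}(0)$ and by the
positive modes of the fermions. Therefore
$$u=\prod_{i=1}^{m}\bigl(\psi_{i}(-n+\tfrac12)\cdots
\psi_{i}(-\tfrac32)\psi_{i}(-\tfrac12)\bigr)\,v$$
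is nonzero. It has $R$-charge $(k+m)n$ and weight $\frac12(k+m)n^{2}$. As
$k+m=c/3$, Conclusions \ref{m1} and \ref{m2} follow.

The vector $u$ attains the bound in Lemma \ref{pos} for $\h=\R\mu$, so
$L(1)u=J(1)u=0$. Hence
$$\|L(-1)u-nJ(-1)u\|^{2}
=\Bigl(2\cdot\frac{n^{2}c}{6}-2n\cdot\frac{nc}{3}
+n^{2}\cdot\frac{c}{3}\Bigr)\|u\|^{2}=0.$$
Let $q$ be an eigenvalue of $J(0)$ on a module $W$, twisted or not.
Applying positive modes $J(j)$ to an eigenvector, we find $w\ne0$ with
$J(0)w=qw$ and $J(j)w=0$ for $j>0$. The relation $L(-1)u=nJ(-1)u$ gives
\begin{equation}\label{ode}
x\frac{d}{dx}Y(u,x)w=n\Bigl(q+\sum_{j\ge1}J(-j)x^{j}\Bigr)Y(u,x)w.
\end{equation}
By locality, the vectors killed by $Y(u,x)$ form a submodule of $W$. Its
annihilator is an ideal containing $u$, and $V$ is simple, so this
submodule is zero. Thus $Y(u,x)w\ne0$, and (\ref{ode}) shows that the
lowest power of $x$ occurring in it is $x^{nq}$. All powers of $x$ lie in
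$\Z$ if $W$ is untwisted, and in $\frac12\Z$ if $W$ is twisted. This proves
Conclusion \ref{m3}.
\epfv

\begin{cor}
Under the assumptions of Theorem \ref{main2}, the operators
$e^{i\theta J(0)}$, $\theta\in\R$, on $H$ form a circle group, and the
holomorphic weights of all chiral and antichiral primary states are
rational. If $c\ge3$, then $V$ is strictly larger than the subalgebra
generated by its $N=2$ structure.
\end{cor}
\pf
We have $e^{2\pi inJ(0)}=1$ on $H$, and a chiral or antichiral primary
state of $R$-charge $q$ has weight $|q|/2$. In the subalgebra generated by
the $N=2$ structure, a Poincar\'e-Birkhoff-Witt monomial of $R$-charge
$q>0$ involves at least $q$ distinct modes $G^{+}(-r)$ with $r\ge\frac32$.
Its weight is therefore at least $q(q+2)/2$. The vector $u$ has $q=nc/3$
and weight $3q^{2}/2c$, which is at most $q^{2}/2$ when $c\ge3$.
\epfv

For $c>3$, the last assertion was obtained in \cite{BOSW} under the
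assumption that the $R$-symmetry group is a circle.

\begin{rema}
{\rm For a theory with $N=(2,2)$ supersymmetry, such as a unitary $N=(2,2)$
full vertex operator superalgebra \cite{Mo} whose traces converge and are
modular invariant, the results apply to each chirality separately. So both
central charges and both sets of $R$-charges are rational. The modularity
hypothesis cannot be dropped: for every real $c\ge3$, the simple $N=2$
vertex operator superalgebra $V$ of central charge $c$ is unitary
\cite{BFK}, and $H=V$ is a state space for it.}
\end{rema}

\end{document}
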